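\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,bm,geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{{\bm B}}
\newcommand{\cB}{\mathcal B}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}

\title{Bezdek's conjectures for all intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\lambda>0$. Intersections of balls of radius $1/\lambda$ in $\R^n$ that have interior points are called \emph{$\lambda$-convex bodies}. K.~Bezdek conjectured that in this class the lens maximizes every intrinsic volume when the inradius is prescribed, and the spindle minimizes every intrinsic volume when the circumradius is prescribed. We prove both conjectures in full and show that there are no other extremal bodies.

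We also prove both statements for all quermassintegrals in spherical and hyperbolic space. In $\R^n$, we obtain stability versions with the optimal exponent $2/n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, convex bodies are compact convex sets with interior points. Fix $\lambda>0$. A convex body $K\subset\R^n$ is \emph{$\lambda$-convex} if it is an intersection of closed balls of radius $1/\lambda$, which we call \emph{$\lambda$-balls}. In view of Blaschke's rolling theorem \cite{Bla}, this amounts to saying that the normal curvatures of $\partial K$ are at least $\lambda$ in the barrier sense. Two examples are central. A \emph{$\lambda$-convex lens} is a body cut out by two $\lambda$-balls. A \emph{$\lambda$-convex spindle} is a body cut out by all the $\lambda$-balls that contain two given points, its \emph{vertices}.

The curvature bound makes it possible to reverse many classical inequalities. For instance, Drach and Tatarko \cite{DT4} recently proved Borisenko's conjecture that the lens has the least volume among $\lambda$-convex bodies of given surface area. Accounts of $\lambda$-convexity and of its role in discrete geometry can be found in \cite{AAF,BLN}.

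The \emph{intrinsic volumes} $V_j(K)$ are defined by the Steiner formula
\[
\Vol(K+\varepsilon\B)=\sum_{j=0}^n\kappa_{n-j}V_j(K)\,\varepsilon^{n-j},\qquad \varepsilon>0,
\]
in which $\B$ is the unit ball of $\R^n$ and $\kappa_m$ is the volume of the $m$-dimensional unit ball. Up to constant factors, $V_n$, $V_{n-1}$ and $V_1$ are the volume, the surface area and the mean width.

Let $r(K)$ denote the \emph{inradius} of $K$, the maximal radius of a ball inside $K$. Bezdek \cite{Be} proved that the lens has the largest volume among $\lambda$-convex bodies of given inradius, and he conjectured the same for every $V_j$ \cite[Conjecture 5]{Be}. Drach and Tatarko confirmed this for $j=n-1$ in \cite{DT1} and for $j=1$ in \cite{DT3}. The latter paper also treats the remaining values of $j$, assuming that a group of rotations acts transitively on the points where $K$ touches its inscribed ball. Our first result is the full conjecture.

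\begin{MainTheorem}[Reverse inradius inequality for all intrinsic volumes]
\label{Thm:A}
Let $n\ge2$ and $\lambda>0$. Suppose that a $\lambda$-convex body $K\subset\R^n$ and a $\lambda$-convex lens $L\subset\R^n$ satisfy $r(K)=r(L)$. Then
\[
V_j(K)\le V_j(L)\qquad\text{for every } j\in\{1,\ldots,n\}.
\]
For each $j$, equality holds exactly when $K$ is congruent to $L$.
\end{MainTheorem}

To the best of our knowledge, all the cases $2\le j\le n-2$ were open. The planar perimeter case goes back to Milka \cite{Mi}.

Let $R(K)$ denote the \emph{circumradius} of $K$, the minimal radius of a ball containing $K$. Bezdek's second conjecture \cite[Conjecture 10]{Be} says that the spindle minimizes every $V_j$ when the circumradius is given. He proved the inequality for $j=n$, and the case $j=1$ was obtained in \cite{DT3} by duality. The next theorem adds all the cases $2\le j\le n-1$, starting with the surface area in $\R^3$.

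\begin{MainTheorem}[Reverse circumradius inequality for all intrinsic volumes]
\label{Thm:B}
Let $n\ge2$ and $\lambda>0$. Suppose that a $\lambda$-convex body $K\subset\R^n$ and a $\lambda$-convex spindle $S\subset\R^n$ satisfy $R(K)=R(S)$. Then
\[
V_j(K)\ge V_j(S)\qquad\text{for every } j\in\{1,\ldots,n\}.
\]
For each $j$, equality holds exactly when $K$ is congruent to $S$.
\end{MainTheorem}

Neither theorem depends on the flatness of the ambient space. In the sphere $\S^n$ and in the hyperbolic space $\Hh^n$, a \emph{$\lambda$-ball} is the closed convex region bounded by a complete totally umbilical hypersurface of normal curvature $\lambda$. It is a geodesic ball, except in $\Hh^n$ for $\lambda\le1$, where its boundary is a horosphere or an equidistant hypersurface. With this convention, $\lambda$-convex bodies, lenses and spindles are defined as before; in particular, all of them are required to be compact. The role of $V_j(K)$ is played by the \emph{quermassintegral} $U_j(K)$, the invariant measure of the set of totally geodesic subspaces of codimension $j$ that meet $K$ (see \cite{Sa}). Again $U_n$ and $U_{n-1}$ are proportional to the volume and the surface area.

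\begin{MainTheorem}[Reverse inequalities in spherical and hyperbolic space]
\label{Thm:C}
Let $n\ge2$, $\lambda>0$ and $j\in\{1,\ldots,n\}$. Let $K$, $L$ and $S$ be a $\lambda$-convex body, lens and spindle in $\S^n$ or in $\Hh^n$.
\begin{enumerate}
\item If $r(K)=r(L)$, then $U_j(K)\le U_j(L)$, with equality exactly when $K$ is congruent to $L$.
\item If $R(K)=R(S)$, then $U_j(K)\ge U_j(S)$, with equality exactly when $K$ is congruent to $S$.
\end{enumerate}
\end{MainTheorem}

For $j=n-1$, part (1) is due to Drach and Tatarko \cite{DT1}. In \cite{DT2}, they proved a stability version of the reverse inradius inequality in the plane and suggested that one should hold in $\R^n$. We obtain such a version, of optimal order, for both conjectures. Below, $d_H$ is the Hausdorff distance.

\begin{MainTheorem}[Stability with the optimal exponent]
\label{Thm:D}
Let $n\ge2$, $\lambda>0$ and $j\in\{1,\ldots,n-1\}$, and let $N\subset\R^n$ be a $\lambda$-convex lens (respectively, spindle). There is a constant $C=C(n,\lambda,N)$ such that every $\lambda$-convex body $K\subset\R^n$ with $r(K)=r(N)$ (respectively, $R(K)=R(N)$) satisfies
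\[
d_H(K,N')\le C\,|V_j(K)-V_j(N)|^{2/n}
\]
for some congruent copy $N'$ of $N$. Unless $N$ is a ball, the exponent $2/n$ cannot be increased.
\end{MainTheorem}

The proofs in \cite{Be,DT1,DT3} compare spherical Voronoi cells with hemispheres. This idea goes back to Linhart's inequality $V_1(K)\ge2R(K)$ \cite{Li} (see \cite{BH} for its stability), and it was developed by Bezdek and Schneider \cite{BS} and by Akopyan and Karasev \cite{AK}. It shows that congruent spherical caps whose centers lie in no open hemisphere cover at least as much as two antipodal ones. We start from the same comparison, and from the same reduction to finitely many contact points.

By the Crofton formula, $V_j$ measures the flats of codimension $j$ that meet the body. Points and hyperplanes are rotationally symmetric about a line through the origin, which is why caps suffice for $j=n$ and $j=1$. Other flats lack this symmetry. What we add is an extension of the comparison from caps to star-shaped sets (Lemma~\ref{Lem:Sphere}), and the observation that the sets of directions produced by flats, and indeed by arbitrary closed convex sets, are star-shaped.

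Section~\ref{Sec:Prelim} fixes notation and collects standard facts. Theorems~\ref{Thm:A}, \ref{Thm:B}, \ref{Thm:C} and \ref{Thm:D} are proved in Sections~\ref{Sec:A}, \ref{Sec:B}, \ref{Sec:C} and \ref{Sec:D}, in this order.

\section{Preliminaries}\label{Sec:Prelim}

We write $o$ for the origin, $\angle(x,y)\in[0,\pi]$ for the angle between non-zero vectors, and $h_K$ for the support function of $K$. The invariant probability measures on $\S^{n-1}$ and on $O(n)$ are denoted by $\sigma$ and $\nu$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Intrinsic volumes}
The facts quoted here can be found in \cite[Chapters 4 and 5]{Sch}. Let $\mu_j$ be the suitably normalized isometry-invariant measure on the space of affine flats of codimension $j\in\{1,\ldots,n\}$. It is positive on non-empty open sets, and the Crofton formula reads
\[
V_j(K)=\mu_j\{E: E\cap K\ne\emptyset\}.
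\]
In particular, $V_j$ is strictly monotone on convex bodies. Indeed, if $P\subsetneq Q$, then some hyperplane meets the interior of $Q$ and misses $P$. Hence so does some flat of codimension $j$, and so do all nearby flats.

For a compact set $X$ and a closed set $A$, put
\[
\Phi_A(X):=\nu\{g\in O(n): gX\cap A\ne\emptyset\}.
\]
The invariance of $\mu_j$ and Fubini's theorem give
\begin{equation}\label{Eq:Crofton}
V_j(K)=\int\Phi_E(K)\,d\mu_j(E).
\end{equation}

Mixed area measures $\mathsf S(K_1,\ldots,K_{n-1})$ are needed only in Section~\ref{Sec:D}. They are non-negative and Minkowski additive in each argument. Write $[i]$ for $i$ repetitions of an argument. Since $V_j(K)$ is a multiple of the mixed volume $V(K[j],\B[n-j])$, a telescoping sum gives
\begin{equation}\label{Eq:Telescope}
V_j(Q)-V_j(P)=c_{n,j}\sum_{i=0}^{j-1}\int_{\S^{n-1}}(h_Q-h_P)\,d\mathsf S(Q[i],P[j-1-i],\B[n-j]),\qquad c_{n,j}>0.
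\end{equation}
On an open subset of $\S^{n-1}$ where $h_P$ is smooth, the density of $\mathsf S(P[j-1],\B[n-j])$ is a positive constant times the $(j-1)$-th elementary symmetric function of the principal radii of curvature. These radii are the eigenvalues of $\nabla^2h_P(\xi)$ on $\xi^\perp$.

\subsection{$\lambda$-convexity}
We single out three elementary facts.
\begin{enumerate}
\item[(F1)] Every boundary point of a $\lambda$-convex body $K$ lies on the boundary of a $\lambda$-ball containing $K$. A $\lambda$-ball is determined by one boundary point and the outer normal there.
\item[(F2)] If an inscribed or circumscribed ball $B$ of a convex body $K$ is centered at $o$, then the directions of the points of $\partial B\cap\partial K$ lie in no open hemisphere. (Otherwise a small shift of the center would improve the radius.) By Carath\'eodory's theorem, at most $n+1$ of these directions already have this property.
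\item[(F3)] Every $\lambda$-ball $\cB$ has an \emph{axis} $v\in\S^{n-1}$ such that, for $s\ge0$ and $\xi,\eta\in\S^{n-1}$,
\[
s\eta\in\cB\ \text{ and }\ \angle(\xi,v)\ge\angle(\eta,v)\quad\Longrightarrow\quad s\xi\in\cB.
\]
If $\cB$ contains a ball $B\ne\cB$ with center $o$ and radius $r$, then $\partial\cB$ can meet $B$ only at $rv$. (Take $v$ pointing away from the center of $\cB$, or any $v$ if this center is $o$.)
\end{enumerate}

The \emph{$\lambda$-dual} of a $\lambda$-convex body $K$ is $K^\lambda=\bigcap_{x\in K}(x+\frac1\lambda\B)$. It satisfies
\begin{equation}\label{Eq:Dual}
K+(-K^\lambda)=\tfrac1\lambda\B,\qquad r(K)+R(K^\lambda)=\tfrac1\lambda,
\end{equation}
and duality interchanges the lenses and the spindles that are not balls (see \cite{BLN,FKV}). In particular, $1$-convex bodies are Minkowski summands of $\B$, so their mixed area measures are dominated by $\mathsf S(\B[n-1])$. By \eqref{Eq:Telescope}, any two $1$-convex bodies $P$ and $Q$ therefore satisfy
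\begin{equation}\label{Eq:Lip}
|V_j(Q)-V_j(P)|\le C(n)\int_{\S^{n-1}}|h_Q-h_P|\,d\sigma.
\end{equation}

\subsection{Balanced sets and profiles}
Call a set $T\subset\S^{n-1}$ \emph{balanced} if it has at most $n+1$ points and lies in no open hemisphere. For such a set, put
\[
d_T(\xi):=\min_{u\in T}\angle(\xi,u),\qquad \gamma(T):=\min_{u,u'\in T}|u+u'|.
\]
Then $d_T\le\pi/2$ everywhere, and hence $\gamma(T)\le\sqrt2$. Moreover, $\gamma(T)=0$ if and only if $T$ contains an antipodal pair. We abbreviate the balanced set $\{e,-e\}$ to $\pm e$.

Given a continuous function $f\colon[0,\pi/2]\to(0,\infty)$, a balanced set $T$ and $u\in\S^{n-1}$, define the compact sets
\begin{align*}
Y_T&:=\{s\xi:\ \xi\in\S^{n-1},\ 0\le s\le f(d_T(\xi))\},\\
H_u&:=\{s\xi:\ \xi\in\S^{n-1},\ 0\le s\le f(\min\{\angle(\xi,u),\pi/2\})\}.
\end{align*}
Thus $H_u$ is one half of the body of revolution $Y_{\pm u}$, completed by a half-ball. We have $gH_u=H_{gu}$ for $g\in O(n)$. It follows that $\{u:H_u\cap A\ne\emptyset\}$ is closed whenever $A$ is closed.

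We call $f$ a \emph{profile} if it is monotone and $Y_{\pm e}$ is convex. For a profile and for unit vectors $p,w$ with $w=p$ or $w\perp p$, we have
\begin{equation}\label{Eq:Reflect}
\langle x,p\rangle\le f(\angle(p,w))\qquad\text{for all }x\in Y_{\pm w}.
\end{equation}
Indeed, the reflection $x\mapsto2\langle x,p\rangle p-x$ preserves $Y_{\pm w}$, so $\langle x,p\rangle p\in Y_{\pm w}$ by convexity.

\section{Proof of Theorem~\ref{Thm:A}}\label{Sec:A}

Place $K$ and $L$ so that they have a common inscribed ball $B$, with center $o$ and radius $r$. For $u\in\S^{n-1}$, let $\cB_u$ be the $\lambda$-ball that contains $B$ and has $ru$ on its boundary. By (F1) and (F2), there is a balanced set $T$ with $K\subseteq\bigcap_{u\in T}\cB_u$.

We also have $L=\cB_e\cap\cB_{-e}$ for some $e$. If $B$ is itself a $\lambda$-ball, then $\cB_u=B=L$ for all $u$. Otherwise, each of the two $\lambda$-balls defining $L$ touches $B$ at most once by (F3), and by (F2) they touch it at antipodal points.

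By (F3), the condition $s\xi\in\cB_u$ depends only on $s$ and $\angle(\xi,u)$, and it persists when the angle increases. So $s\xi$ lies in all the $\cB_u$, $u\in T$, exactly when it lies in the one with $u$ nearest to $\xi$. The same applies to $\pm e$ in place of $T$. Let $f(t)$ be the distance from $o$ to $\partial L$ along a ray that makes the angle $t\le\pi/2$ with $e$. We conclude that $f$ is a non-decreasing profile and
\begin{equation}\label{Eq:InclA}
L=Y_{\pm e},\qquad K\subseteq Y_T.
\end{equation}

\begin{lemma}\label{Lem:Incr}
Let $f$ be a non-decreasing profile, let $T$ be balanced, and let $A\subset\R^n$ be a non-empty closed convex set. Then
\[
\Phi_A(Y_{\pm e})-\Phi_A(Y_T)\ge0.
\]
If $\dist(o,A)$ lies in a compact interval $I\subset(\min f,\max f)$, then this difference is at least $c\,\gamma(T)$, where $c=c(n,f,I)>0$.
\end{lemma}

Let us deduce the theorem. If $f$ is constant, then $K=B=L$. Otherwise, fix a non-degenerate interval $I$ as in the lemma. The flats $E$ with $\dist(o,E)\in I$ form a set of positive measure. Hence \eqref{Eq:Crofton}, \eqref{Eq:InclA} and Lemma~\ref{Lem:Incr} yield
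\begin{equation}\label{Eq:GapA}
V_j(L)-V_j(K)\ge\int\big(\Phi_E(Y_{\pm e})-\Phi_E(Y_T)\big)\,d\mu_j(E)\ge c\,\gamma(T)\ge0,
\end{equation}
with $c=c(n,\lambda,r)>0$. If $V_j(K)=V_j(L)$, then $T$ contains a pair $\pm u$. So $K$ lies in the copy $\cB_u\cap\cB_{-u}$ of $L$, and it equals this copy by strict monotonicity. This proves Theorem~\ref{Thm:A}, subject to Lemma~\ref{Lem:Incr}.

\subsection{Proof of Lemma~\ref{Lem:Incr}}
We say that $D\subset\S^{n-1}$ is \emph{star-shaped about $p$} if $p\in D$, the set $D$ lies in the closed hemisphere centered at $p$, and $D$ contains the shortest arc from $p$ to each of its points. The following lemma, proved in the next subsection, is used for both conjectures.

\begin{lemma}\label{Lem:Sphere}
Let $T$ be balanced, and let $D\subset\S^{n-1}$ be a Borel set that is star-shaped about $p$. Then
\[
\nu\{g:gT\cap D\ne\emptyset\}-2\sigma(D)\ge0.
\]
If $D$ lies between two caps with center $p$ and radii $0<t_1\le t_2<\pi/2$, then this difference is at least $c\,\gamma(T)$, where $c=c(n,t_1,t_2)>0$.
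\end{lemma}

Put $\ell:=\dist(o,A)$ and $\rho:=f(\pi/2)$. Both probabilities in Lemma~\ref{Lem:Incr} equal $1$ if $\ell\le f(0)$, and both vanish if $\ell>\rho$. So assume that $f(0)<\ell\le\rho$. Let $\ell p$, with $p\in\S^{n-1}$, be the point of $A$ nearest to $o$. Then $\langle x,p\rangle\ge\ell$ for all $x\in A$. Since $f$ is non-decreasing,
\[
Y_T=\bigcap_{u\in T}H_u,\qquad H_u\cap H_{-u}=Y_{\pm u},\qquad H_u\cup H_{-u}=\rho\B.
\]
Consider the open set
\[
D=D(A):=\{u\in\S^{n-1}:H_u\cap A=\emptyset\}.
\]
If $gT$ meets $D$, then $gY_T$ misses $A$. Therefore
\begin{equation}\label{Eq:MissT}
1-\Phi_A(Y_T)\ge\nu\{g:gT\cap D\ne\emptyset\}.
\end{equation}
For antipodal pairs the converse holds too. If $Y_{\pm u}$ misses $A$, then the connected set $A\cap\rho\B$ is the disjoint union of the closed sets $A\cap H_u$ and $A\cap H_{-u}$. One of them must be empty, that is, $u\in D\cup(-D)$. Therefore
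\begin{equation}\label{Eq:MissE}
1-\Phi_A(Y_{\pm e})\le2\sigma(D).
\end{equation}

We claim that $D$ is star-shaped about $p$. A point $x\in A\cap H_p$ would satisfy $\langle x,p\rangle\ge\ell>0$ and hence lie in $Y_{\pm p}$. Then \eqref{Eq:Reflect} would give $\ell\le f(0)$, contrary to our assumption. Thus $p\in D$. Next, for $f(0)<|x|\le\rho$, the set
\[
C_x:=\{u:x\notin H_u\}=\{u: f(\min\{\angle(x,u),\pi/2\})<|x|\}
\]
is an open cap with center $x/|x|$ and radius at most $\pi/2$. So $D=\bigcap_{x\in A\cap\rho\B}C_x$ is spherically convex, and it lies in the cap $C_{\ell p}$ centered at $p$. This proves the claim. The first assertion now follows from \eqref{Eq:MissT}, \eqref{Eq:MissE} and Lemma~\ref{Lem:Sphere}.

If $\ell\in I=[\ell_1,\ell_2]$, then
\[
D(\{x:\langle x,p\rangle\ge\ell_1\})\subseteq D\subseteq C_{\ell_2p}.
\]
The set on the left is open and contains $p$, by the claim applied to a half-space. The cap on the right has radius less than $\pi/2$, since $\ell_2<\rho$. Up to rotation, both sets depend only on $n$, $f$ and $I$. So the second assertion follows from the second part of Lemma~\ref{Lem:Sphere}. \qed

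\subsection{Proof of Lemma~\ref{Lem:Sphere}}
For $t\in[0,\pi/2]$, put
\[
G(t):=\int_0^t\sin^{n-2}s\,ds\Big/\int_0^{\pi/2}\sin^{n-2}s\,ds.
\]
We use polar coordinates $\cos t\,p+\sin t\,\theta$ about $p$, where $\theta\in p^\perp\cap\S^{n-1}$, and we let $d\theta$ be the invariant probability measure. Let $\phi(\theta)\le\pi/2$ be the radial function of $D$, the supremum of the $t$ for which this point is in $D$. Then
\begin{equation}\label{Eq:Polar}
2\sigma(D)=\int G(\phi(\theta))\,d\theta.
\end{equation}

\emph{Step 1: caps.} This step is the Voronoi argument of \cite{Li,BS,AK,Be} (see also \cite[Section 2.2]{DT4}), with the remainder retained. Let $u\in T$, let $\theta\perp u$ be a unit vector, and let $0<t<\pi$. The point $\cos t\,u+\sin t\,\theta$ is at least as close to $u$ as to $u'\in T\setminus\{u\}$ if and only if $\cot t\ge\langle\theta,z_{u'}\rangle$, where
\[
z_{u'}:=\frac{u'-\langle u,u'\rangle u}{1-\langle u,u'\rangle}\in u^\perp,\qquad |z_{u'}|=\frac{|u+u'|}{|u-u'|}\ge\frac{\gamma(T)}2.
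\]
Since $d_T\le\pi/2$, the Voronoi cell of $u$ is star-shaped about $u$, and its radial function $\phi_u$ satisfies
\begin{equation}\label{Eq:Cot}
\cot\phi_u(\theta)=\max_{u'\ne u}\langle\theta,z_{u'}\rangle\ge0.
\end{equation}
Put $y_u:=G\circ\phi_u$. The cells tile the sphere, so \eqref{Eq:Polar}, applied to each cell and to its part within distance $t$ of $u$, gives
\[
\frac12\sum_{u\in T}\int y_u\,d\theta=1,\qquad \sigma\{d_T<t\}=\frac12\sum_{u\in T}\int\min\{G(t),y_u\}\,d\theta.
\]
For $x,y\in[0,1]$, we have $\min\{x,y\}\ge xy+x(1-x)y(1-y)$. Hence, for all $t\in[0,\pi/2]$,
\begin{equation}\label{Eq:Caps}
\sigma\{d_T<t\}\ge G(t)+\Delta\,G(t)(1-G(t)),\qquad\text{where }\Delta:=\frac12\sum_{u\in T}\int y_u(1-y_u)\,d\theta\ge0.
\end{equation}

\emph{Step 2: $\Delta\ge c(n)\gamma(T)$.} As $T$ has at most $n+1$ points, some $u\in T$ satisfies $\int y_u\,d\theta\ge2/(n+1)$. Choose $\tau=\tau(n)>0$ so that the set $\{\theta:|\langle\theta,z\rangle|<\tau|z|\}$ has measure at most $1/(n(n+1))$ for every $z\in u^\perp$. Let $\Theta$ be the complement of the union of these sets for $z=z_{u'}$, $u'\ne u$. Then $\int_\Theta y_u\,d\theta\ge1/(n+1)$. Because the maximum in \eqref{Eq:Cot} is non-negative, on $\Theta$ we have
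\[
\cot\phi_u(\theta)\ge\min_{u'\ne u}|\langle\theta,z_{u'}\rangle|\ge\tau\gamma(T)/2.
\]
The function $G$ is convex, so $G(t)\le2t/\pi$. Thus $1-y_u\ge\frac2\pi\arctan(\tau\gamma(T)/2)\ge c(n)\gamma(T)$ on $\Theta$, and the bound for $\Delta$ follows.

\emph{Step 3: star-shaped sets.} Let $g\in O(n)$ be distributed according to $\nu$. Then $g^{-1}p$ is uniformly distributed on $\S^{n-1}$. So almost surely $p\notin gT$, and $gT$ has a unique point nearest to $p$. Write this point as
\[
\cos t(g)\,p+\sin t(g)\,\theta(g),\qquad\text{where } t(g)=d_T(g^{-1}p)\in(0,\pi/2].
\]
If $k\in O(n)$ fixes $p$, then $t(kg)=t(g)$ and $\theta(kg)=k\theta(g)$. Such maps $k$ act transitively on $p^\perp\cap\S^{n-1}$, and $\nu$ is left invariant. Hence $\theta(g)$ is uniformly distributed and independent of $t(g)$. The nearest point belongs to $D$ whenever $t(g)<\phi(\theta(g))$. By \eqref{Eq:Caps} and \eqref{Eq:Polar},
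\[
\nu\{g:gT\cap D\ne\emptyset\}\ge\int\sigma\{d_T<\phi(\theta)\}\,d\theta\ge2\sigma(D)+\Delta\int G(\phi)\big(1-G(\phi)\big)\,d\theta.
\]
The last term is non-negative. If $t_1\le\phi\le t_2$, then it is at least $\Delta\,G(t_1)(1-G(t_2))$, and Step 2 completes the proof. \qed

\section{Proof of Theorem~\ref{Thm:B}}\label{Sec:B}

Let $B$ be the ball that has the vertices of $S$ as the ends of a diameter. The vertices lie in a $\lambda$-ball, so $B$ is $\lambda$-convex. Hence $B$ contains $S$ and is its circumscribed ball. We may assume that $B$ has center $o$ and radius $R$, and that it is also circumscribed about $K$. By (F2), there is a balanced set $T$ with $RT\subset K$.

Let $\pm Re$ be the vertices of $S$, and let $f(t)$ be the distance from $o$ to $\partial S$ along a ray that makes the angle $t\le\pi/2$ with $e$. By symmetry, $Y_{\pm w}$ is the spindle with vertices $\pm Rw$, for every $w\in\S^{n-1}$.

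\begin{lemma}\label{Lem:Half}
Let $T$ be balanced, and let $X$ be an intersection of $\lambda$-balls with $RT\subset X$. If $\xi\in\S^{n-1}$, $d_T(\xi)\le t\le\pi/2$ and $0\le s\le f(t)$, then $s\xi\in X$.
\end{lemma}

Applied to $X=S$ and the set $\pm e$, the lemma shows that $f$ is a non-increasing profile. Applied to $X=K$, it gives the inclusion in
\begin{equation}\label{Eq:InclB}
S=Y_{\pm e},\qquad K\supseteq Y_T.
\end{equation}
In $\R^n$, this inclusion is already used in \cite{Be}. We give a proof that relies only on (F3), so that it remains valid in $\S^n$ and $\Hh^n$.

\begin{lemma}\label{Lem:Decr}
Let $f$ be a non-increasing profile, let $T$ be balanced, and let $A\subset\R^n$ be a non-empty closed convex set. Then
\[
\Phi_A(Y_T)-\Phi_A(Y_{\pm e})\ge0.
\]
If $\dist(o,A)$ lies in a compact interval $I\subset(\min f,\max f)$, then this difference is at least $c\,\gamma(T)$, where $c=c(n,f,I)>0$.
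\end{lemma}

If $f$ is constant, then $K=B=S$. Otherwise, we integrate Lemma~\ref{Lem:Decr} over flats as in \eqref{Eq:GapA} and obtain
\begin{equation}\label{Eq:GapB}
V_j(K)-V_j(S)\ge c\,\gamma(T)\ge0,\qquad c=c(n,\lambda,R)>0.
\end{equation}
If $V_j(K)=V_j(S)$, then $T$ contains a pair $\pm u$. So $K$ contains the copy $Y_{\pm u}$ of $S$, and it equals this copy by strict monotonicity. It remains to prove the two lemmas.

\subsection{Proof of Lemma~\ref{Lem:Half}}
Let $\cB\supseteq X$ be a $\lambda$-ball with axis $v$. We must show that $s\xi\in\cB$. Put $\alpha:=d_T(v)\le\pi/2$. Since $RT\subset\cB$, property (F3) shows that $Rw\in\cB$ for every unit vector $w$ with $\angle(w,v)\ge\alpha$. Choose $w$ with $\angle(w,v)=\max\{\alpha,t\}\le\pi/2$. Then both $Rw$ and $-Rw$ lie in $\cB$, and hence so does the spindle $Y_{\pm w}$.

Let $\eta$ be the point of the arc from $w$ to $v$ with $\angle(\eta,w)=t$. Then $s\eta\in Y_{\pm w}\subseteq\cB$. The triangle inequality gives $\alpha\le\angle(\xi,v)+d_T(\xi)\le\angle(\xi,v)+t$, and so
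\[
\angle(\eta,v)=\max\{\alpha-t,0\}\le\angle(\xi,v).
\]
By (F3), $s\xi\in\cB$. \qed

\subsection{Proof of Lemma~\ref{Lem:Decr}}
As before, we may assume that $\ell:=\dist(o,A)$ satisfies $f(\pi/2)<\ell\le f(0)$. Let $\ell p$ be the point of $A$ nearest to $o$, so that $\langle x,p\rangle\ge\ell$ on $A$. This time consider the closed set
\[
D=D(A):=\{u\in\S^{n-1}:H_u\cap A\ne\emptyset\}.
\]
Since $f$ is non-increasing, $Y_T=\bigcup_{u\in T}H_u$, and likewise for $\pm e$. Hence
\[
\Phi_A(Y_T)=\nu\{g:gT\cap D\ne\emptyset\},\qquad\Phi_A(Y_{\pm e})\le2\sigma(D).
\]
By Lemma~\ref{Lem:Sphere}, the first assertion follows once we show that $D$ is star-shaped about $p$.

We have $p\in D$ because $\ell p\in H_p$. Let $u\in D$, pick $x\in H_u\cap A$, and put $\xi:=x/|x|$ and $\psi:=\angle(\xi,u)$. Since $|x|\ge\ell>f(\pi/2)$, we have $\psi<\pi/2$ and $|x|\le f(\psi)$.

Suppose that $\langle u,p\rangle\le0$. As $\langle\xi,p\rangle>0$, the arc from $\xi$ to $u$ contains a point $w\perp p$. Then $\angle(\xi,w)\le\psi$, so $x\in Y_{\pm w}$. Now \eqref{Eq:Reflect} gives $\ell\le\langle x,p\rangle\le f(\pi/2)$, a contradiction. Thus $D$ lies in the open hemisphere centered at $p$.

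Every point of the arc from $u$ to $p$, other than $p$, has the form $u'=(u+tp)/|u+tp|$ with $t\ge0$. Here $|u+tp|\ge1$, because $\langle u,p\rangle>0$. The vector $z:=\cos\psi\,\xi+tp$ is a positive multiple of a point $x'$ of the segment $[x,\ell p]$. This point lies in $A$ and satisfies $|x'|\le|x|$. The distance from $u'$ to the ray through $x'$ is at most
\[
\frac{|u+tp-z|}{|u+tp|}\le|u-\cos\psi\,\xi|=\sin\psi<1.
\]
Therefore $\angle(x',u')\le\psi$, and
\[
|x'|\le|x|\le f(\psi)\le f(\angle(x',u')).
\]
So $x'\in H_{u'}\cap A$, that is, $u'\in D$. Hence $D$ is star-shaped about $p$.

Finally, let $\ell\in I=[\ell_1,\ell_2]$, and choose $t_1>0$ with $f(t_1)\ge\ell_2$. Then $\ell p\in H_u$ whenever $\angle(u,p)\le t_1$, so $D$ contains the cap with center $p$ and radius $t_1$. Also, $D\subseteq D(\{x:\langle x,p\rangle\ge\ell_1\})$. By what we have shown, the latter set is a compact subset of the open hemisphere centered at $p$, and up to rotation it depends only on $n$, $f$ and $I$. The second part of Lemma~\ref{Lem:Sphere} gives the second assertion. \qed

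\section{Proof of Theorem~\ref{Thm:C}}\label{Sec:C}

Let $M$ be $\S^n$ or $\Hh^n$. Fix $o\in M$, identify $T_oM$ with $\R^n$, and let $s\xi$ stand for $\exp_o(s\xi)$, with $s<\pi$ on the sphere. The group $O(n)$ acts on $M$ by isometries fixing $o$. Hence \eqref{Eq:Crofton} holds for $U_j$, with $E$ ranging over totally geodesic subspaces. Strict monotonicity of $U_j$ follows as in Section~\ref{Sec:Prelim}.

Property (F1) holds in $M$ (see \cite[Section 2]{DT1}), and (F2) has the same proof. For (F3), use the stereographic or the Poincar\'e model centered at $o$. There the geodesics through $o$ are straight lines, and $|x|$ is an increasing function of the distance to $o$. Totally umbilical hypersurfaces are parts of Euclidean spheres or hyperplanes. So a $\lambda$-ball is given by an inequality $\alpha|x|^2+\langle x,z\rangle+\beta\le0$, with equality on its boundary. Then (F3) holds with $v=z/|z|$, or with any $v$ if $z=0$.

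The ball that has the vertices of a spindle as the ends of a diameter is again $\lambda$-convex. Indeed, if $\lambda$-balls are geodesic balls, then its radius does not exceed theirs. Otherwise $M=\Hh^n$ and $\lambda\le1$, and then every ball is $\lambda$-convex.

These are the only facts used to derive \eqref{Eq:InclA}, Lemma~\ref{Lem:Half} and \eqref{Eq:InclB}. Thus \eqref{Eq:InclA} holds in case (1), with $f$ non-decreasing, and \eqref{Eq:InclB} holds in case (2), with $f$ non-increasing. On the sphere we have $\max f<\pi/2$, because $Y_{\pm e}$ is symmetric about $o$ and a $\lambda$-ball contains no antipodal pair.

Let $B^*\subset M$ be the closed ball with center $o$ and radius $\max f$. It contains all the rotated copies of $Y_T$ and $Y_{\pm e}$. Let $\Pi\colon B^*\to\R^n$ be the gnomonic or the Beltrami--Klein map, which sends $s\xi$ to $(\tan s)\xi$ or to $(\tanh s)\xi$. It is injective, commutes with $O(n)$, and takes geodesic segments to straight segments. Hence $\Pi(Y_T)$ and $\Pi(Y_{\pm e})$ are the Euclidean sets of the same name for the profile $\tan\circ f$ or $\tanh\circ f$. Moreover, for every totally geodesic subspace $E$, the set $A=\Pi(E\cap B^*)$ is compact and convex (possibly empty), and
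\[
\Phi_E(Y_T)=\Phi_A(\Pi(Y_T)),\qquad\Phi_E(Y_{\pm e})=\Phi_A(\Pi(Y_{\pm e})).
\]
If $f$ is constant, then $K$ and the lens or spindle are the same ball. Otherwise, we apply Lemma~\ref{Lem:Incr} or Lemma~\ref{Lem:Decr} to $A$ and integrate over $E$. This gives \eqref{Eq:GapA} and \eqref{Eq:GapB} with $U_j$ in place of $V_j$. In the case of equality, $T$ contains an antipodal pair, and strict monotonicity finishes the proof as before. \qed

\section{Proof of Theorem~\ref{Thm:D}}\label{Sec:D}

We scale so that $\lambda=1$. If $N$ is a ball, then $K$ is congruent to $N$, as we saw in Sections~\ref{Sec:A} and \ref{Sec:B}. So assume that it is not. Fix $e\in\S^{n-1}$, and write $\bar x$ for the projection of $x$ onto $e^\perp$. For $b\in(0,1)$, let $S_b$ be the spindle with vertices $\pm be$, and let $L_b:=(\B+be)\cap(\B-be)$ be the dual lens. Then $R(S_b)=b$ and $r(L_b)=1-b$. With $\rho:=\sqrt{1-b^2}$, we have $L_b\subset\rho\B$ and
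\begin{equation}\label{Eq:Supp}
h_{S_b}(x)=|x|-h_{L_b}(x)=
\begin{cases}
b\,|\langle x,e\rangle|,&|\langle x,e\rangle|\ge b|x|,\\
|x|-\rho|\bar x|,&|\langle x,e\rangle|\le b|x|.
\end{cases}
\end{equation}
Let $N_b$ denote $L_b$ in the lens case and $S_b$ in the spindle case. We may assume that $N=N_{b_0}$. All constants below depend only on $n$ and $b_0$.

\begin{lemma}\label{Lem:Nested}
Let $b\in[b_0/\sqrt2,b_0]$ and $j\in\{1,\ldots,n-1\}$. Let $K$ be a $1$-convex body with $K\subseteq L_b$ in the lens case and $K\supseteq S_b$ in the spindle case. Then
\[
|V_j(K)-V_j(N_b)|\ge c\,d_H(K,N_b)^{n/2}.
\]
\end{lemma}

Let $K$ be as in the theorem, and put $\varepsilon:=|V_j(K)-V_j(N)|\le V_j(\B)$. By \eqref{Eq:GapA} or \eqref{Eq:GapB}, the set $T$ contains points $u,u'$ with $|u+u'|=\gamma(T)\le C\varepsilon$. In the lens case, $K$ lies in $(\B-b_0u)\cap(\B-b_0u')$. In the spindle case, $K$ contains the spindle with vertices $b_0u$ and $b_0u'$. In both cases, this body is congruent to $N_b$ with
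\[
b=\tfrac12b_0|u-u'|=b_0\sqrt{1-\gamma(T)^2/4}.
\]
Thus $b\in[b_0/\sqrt2,b_0]$ and $b_0-b\le C\varepsilon$. Move $K$ so that this body becomes $N_b$. By \eqref{Eq:Supp}, $d_H(N_b,N)\le C\varepsilon$, and then $|V_j(K)-V_j(N_b)|\le C\varepsilon$ by \eqref{Eq:Lip}. Lemma~\ref{Lem:Nested} now gives
\[
d_H(K,N)\le C\varepsilon^{2/n}+C\varepsilon\le C\varepsilon^{2/n},
\]
which is the required estimate. We prove the lemma next, and then the optimality of the exponent.

\subsection{Proof of Lemma~\ref{Lem:Nested}}
Let $P:=K$ in the spindle case and $P:=-K^\lambda$ in the lens case. By \eqref{Eq:Dual} and \eqref{Eq:Supp}, the functions $h_P(x)$ and $|x|-h_P(x)$ are both convex on $\R^n$, and
\[
F:=|h_K-h_{N_b}|=h_P-h_{S_b}.
\]
Put $\delta:=d_H(K,N_b)=\max_{\S^{n-1}}F\le2$.

First we find a unit vector $\xi_0$ with $|\langle\xi_0,e\rangle|\le b$ and $F(\xi_0)\ge b\delta$. Let the maximum $\delta$ be attained at $\xi$. If $|\langle\xi,e\rangle|\le b$, take $\xi_0=\xi$. Otherwise, say $\langle\xi,e\rangle>b$. By \eqref{Eq:Supp}, $F$ is convex on the disk $\{x\in\B:\langle x,e\rangle=b\}$. At the point $b\xi/\langle\xi,e\rangle$ of this disk, $F$ is at least $b\delta$. Hence the same holds at some point $\xi_0$ of the relative boundary of the disk.

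Put $\theta:=\bar\xi_0/|\bar\xi_0|$ and $\beta:=b/\rho$. On $[-\beta,\beta]$, the function
\[
t\mapsto F(\theta+te)=h_P(\theta+te)-|\theta+te|+\rho
\]
is concave and non-negative, and it takes the value $F(\xi_0)/|\bar\xi_0|\ge b\delta$. So it is at least $b\delta/4$ for $|t|\le\beta/2$.

Let $x=\theta+te$ with $|t|\le\beta/2$, and let $y$ be orthogonal to $\theta$ and $e$, with $|y|^2\le b\delta/4$. (If $n=2$, then $y=0$.) By \eqref{Eq:Supp}, $h_{S_b}(x\pm y)\le h_{S_b}(x)+|y|^2/2$. Since $h_P$ is convex,
\[
F(x+y)+F(x-y)\ge2F(x)-|y|^2\ge b\delta/4.
\]
The points $x+y$ fill a cylinder in the hyperplane $\theta+\theta^\perp$, and we have shown that the integral of $F$ over it is at least $c\,\delta\cdot\delta^{(n-2)/2}$. Radial projection maps the cylinder into the belt $Z:=\{\xi\in\S^{n-1}:|\langle\xi,e\rangle|\le\frac\beta2|\bar\xi|\}$. It changes both the measure and $F$ by bounded factors. Hence
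\begin{equation}\label{Eq:Belt}
\int_ZF\,d\sigma\ge c\,\delta^{n/2}.
\end{equation}

On $Z$ we have $|\bar\xi|\ge(1+\beta^2/4)^{-1/2}>(1+\beta^2)^{-1/2}=\rho$, and $h_{N_b}$ is smooth near $Z$. By \eqref{Eq:Supp}, $n-2$ of the principal radii of curvature there are equal to $\rho/|\bar\xi|$ for $L_b$, and to $1-\rho/|\bar\xi|$ for $S_b$. These numbers are bounded below by a positive constant, and the remaining radius is non-negative. As $j-1\le n-2$, it follows that $\mathsf S(N_b[j-1],\B[n-j])\ge c\,\sigma$ on $Z$.

Now apply \eqref{Eq:Telescope} to the nested bodies $K$ and $N_b$. All the terms have the same sign, and one of them is, up to sign, the integral of $F$ against this measure. So \eqref{Eq:Belt} proves the lemma. \qed

\subsection{Optimality of the exponent}
Let $b=b_0$, put $a:=1-\rho<b$, and fix a unit vector $\theta\perp e$. For small $\delta>0$, define
\[
K_\delta:=L_b\cap\big(\B-(a+\delta)\theta\big),\qquad P_\delta:=-K_\delta^\lambda.
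\]
Since $K_\delta\supset(1-b)\B$, we have $r(K_\delta)=r(L_b)$, and so $R(P_\delta)=R(S_b)$ by \eqref{Eq:Dual}. Put
\[
F:=h_{L_b}-h_{K_\delta}=h_{P_\delta}-h_{S_b}.
\]
The ball $\B-(a+\delta)\theta$ contains $(\rho-\delta)\B$. Hence $K_\delta\supseteq(1-\delta/\rho)L_b$, and $0\le F\le\delta$ on $\S^{n-1}$. For $x\in L_b$,
\[
|x+a\theta|^2=\frac{|x|^2}\rho+a-\frac a\rho|x-\rho\theta|^2\le1-\frac a\rho|x-\rho\theta|^2.
\]
Points of $L_b\setminus K_\delta$ satisfy $|x+a\theta|>1-\delta$, so they lie within $C\sqrt\delta$ of $\rho\theta$. If $F(\xi)>0$, then the point $x\in\partial L_b$ with outer normal $\xi$ is one of them. As $\bar x$ is a positive multiple of $\bar\xi$, this forces $\angle(\bar\xi,\theta)\le C\sqrt\delta$. Thus $\sigma\{F>0\}\le C\delta^{(n-2)/2}$, and \eqref{Eq:Lip} gives
\begin{equation}\label{Eq:Upper}
0\le V_j(L_b)-V_j(K_\delta)\le C\delta^{n/2},\qquad 0\le V_j(P_\delta)-V_j(S_b)\le C\delta^{n/2}.
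\end{equation}

On the other hand, let $\xi=\cos t\,\theta+\sin t\,e$ with $|t|\le\pi/2$. If $|t|\le\sqrt\delta$, then
\[
h_{K_\delta}(\xi)\le1-(a+\delta)\cos t\le\rho-\delta/2.
\]
If $|t|\ge\sqrt\delta$, then $h_{K_\delta}(\xi)\le h_{L_b}(\xi)\le\rho\cos\sqrt\delta$ by \eqref{Eq:Supp}. Also, $h_{K_\delta}(-\xi)\le\rho$. So the width of $K_\delta$ is at most $2\rho-c\delta$ in every direction of the plane spanned by $\theta$ and $e$.

Any congruent copy of $L_b$ has width $2\rho$ in the directions orthogonal to its axis, and this plane contains such a direction. Hence $K_\delta$ is at Hausdorff distance at least $c\delta$ from every copy of $L_b$. By \eqref{Eq:Dual}, the map $K\mapsto-K^\lambda$ preserves $d_H$, so $P_\delta$ is at distance at least $c\delta$ from every copy of $S_b$. Letting $\delta\to0$ and comparing with \eqref{Eq:Upper}, we see that no exponent larger than $2/n$ is possible. This completes the proof of Theorem~\ref{Thm:D}. \qed

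\end{document}
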